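\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\tower}[1]{2{\Uparrow}#1}
\newcommand{\Tick}{\textsc{Tick}}
\newcommand{\Move}{\textsc{Move}}

\title{On the Exact Complexity of Termination\\ for Faulty Channel Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An \emph{insertion channel machine} is a finite automaton acting on
fifo channels that may deliver messages which were never sent. Bouyer,
Markey, Ouaknine, Schnoebelen, and Worrell showed that termination of
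such machines, with $k$ channels and with emptiness or occurrence
tests, is in $(k{+}1)$-EXPSPACE. We determine the exact complexity for
every $k\geq 1$. With occurrence tests the problem is
$(k{-}1)$-EXPSPACE-complete. With emptiness tests alone it is
$(j{-}1)$-EXPSPACE-complete if $k=2j$, and co-$j$-NEXPTIME-complete if
$k=2j+1$. Both results are instances of a classification that covers
every choice of channel alphabets and of subword-closed tests.
\end{abstract}

\section{Introduction}

The theory of well-structured transition systems~\cite{FS01} provides
decision procedures for many infinite-state models, but it does not
always indicate how hard their verification really is. For that one
needs an analysis of the model at hand, and preferably one that
identifies which of its resources are responsible for the cost.

Channel machines are a case in point. These are finite automata that
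store messages in unbounded fifo queues. When the queues are reliable
they can simulate Turing machines~\cite{BZ83}. When messages can be
lost, termination becomes decidable (see~\cite{AJ96,FS01}), though not
primitive recursive~\cite{Sch02}. When messages can instead be
\emph{inserted}, every read is always possible and the channels no
longer constrain the controller~\cite{CFP96}. They regain their power
if the controller may \emph{test} them, either for emptiness or for
the absence of a given message. Machines with such tests were
introduced by Ouaknine and Worrell to study Metric Temporal
Logic~\cite{OW06}, and are called ICMETs and ICMOTs respectively.

Bouyer, Markey, Ouaknine, Schnoebelen, and Worrell~\cite{BMOSW08}
proved that termination for these machines is primitive recursive and
not elementary. Their main theorem places the problem in
$(k{+}1)$-EXPSPACE for machines with $k$ channels, whereas their lower
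bound spends two channels on each exponential. The height of the
relevant tower of exponentials was thus known only up to a factor of
about two, and neither bound distinguished the two kinds of test.

In this paper we close the gap for every $k$. Termination is
$(k{-}1)$-EXPSPACE-complete for ICMOTs with $k$ channels. For ICMETs
the tower is half as high, and the answer depends on the parity of
$k$: with $1,2,3,4,\ldots$ channels the problem is complete for coNP,
PSPACE, coNEXPTIME, EXPSPACE, and so on.

One principle accounts for both hierarchies. We allow as a test any
set of words closed under taking subwords, that is, any condition that
an insertion cannot turn from false to true. Each channel then has a
\emph{weight}. The weight is $2$ if some nontrivial test can succeed
while the channel holds arbitrary binary data. It is $0$ if the
channel is never tested or has a single message. It is $1$ in all
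other cases. We show that the sum of the weights determines the
complexity of termination, two units of weight being worth one
exponential.

Both halves of the proof build on~\cite{BMOSW08}. For the lower bound
we follow that paper in using the yardstick method of Stockmeyer and
Meyer~\cite{SM73}, and in shuttling data between two channels. We add
that one channel of weight $2$ can do the work of such a pair, and
that a leftover channel of weight $1$ can verify a nondeterministic
computation. For the upper bound we keep the idea of a pumping lemma
combined with an induction on sets of channels. The density argument
of~\cite{BMOSW08} is replaced by a bound on the time that a message
can spend in a channel. A further argument, which samples a run just
after certain tests, shows that an odd unit of weight does not raise
the tower.

\section{Termination for Faulty Channel Machines: Old and New Bounds}

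We recall the closest earlier results before listing ours. Write
$\tower{h}$ for a tower of $h$ twos.

When the \emph{number of channels is part of the input}, the results
of~\cite{BMOSW08} make termination \textsc{Tower}-complete in the
sense of Schmitz~\cite{Sch16}. The lower bound given
in~\cite{BMOSW08} is $\tower{\Omega(\log n)}$ for machines of size
$n$. In Section~\ref{sec:linear} we raise it to $\tower{\Omega(n)}$
for machines with $n$ transitions, which is the right order.

The \emph{invariance} problem asks for an infinite run all of whose
configurations satisfy a given predicate. The journal
version~\cite{BMOSW12} of~\cite{BMOSW08} shows it to be primitive
recursive and non-elementary for predicates closed under message loss.
Corollary~\ref{cor:inv} gives its exact complexity for $k$ channels.
(The numerical bounds that we quote are always those
of~\cite{BMOSW08}.) \emph{Fair} termination, a different problem which
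we do not treat, is \textsc{Ackermann}-complete~\cite{LOW16}.

With a \emph{one-letter alphabet}, channels are counters with
incrementing errors. Lazi\'c~\cite{Laz11} bounds the runs of such
machines by an inductive counting argument, and Hampson~\cite{Ham19}
shows that termination is NL-complete for a fixed number of counters.
The weight-zero case of our classification is therefore essentially
known, from~\cite{CFP96,Ham19}.

For a \emph{fixed number of channels} and at least two letters, we
know of no earlier matching bounds. Figure~\ref{fig:summary} displays
those proved here.

\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Channels & Upper bound of~\cite{BMOSW08} & ICMOT, $|\Sigma|\geq3$
 & ICMET, $|\Sigma|\geq 2$\\
 & & & ICMOT, $|\Sigma|=2$\\
\hline\hline
$1$ & 2-EXPSPACE & PSPACE & coNP\\
$2$ & 3-EXPSPACE & EXPSPACE & PSPACE\\
$3$ & 4-EXPSPACE & 2-EXPSPACE & coNEXPTIME\\
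$4$ & 5-EXPSPACE & 3-EXPSPACE & EXPSPACE\\
\hline
$2j$ & $(2j{+}1)$-EXPSPACE & $(2j{-}1)$-EXPSPACE & $(j{-}1)$-EXPSPACE\\
$2j+1$ & $(2j{+}2)$-EXPSPACE & $2j$-EXPSPACE & co-$j$-NEXPTIME\\
\hline
\end{tabular}
\caption{Termination with a fixed number of channels. In the last two
columns the problem is complete for the class shown.}
\label{fig:summary}
\end{figure}

\section{Definitions}

A word $u$ is a \emph{subword} of $v$ if it can be obtained from $v$
by deleting letters. A \emph{test} over an alphabet $\Sigma$ is a set
$D\subseteq\Sigma^*$ closed under taking subwords. It is \emph{proper}
if $\emptyset\neq D\neq\Sigma^*$. Every test is regular, by Higman's
lemma~\cite{Hig52}. We specify a test by a nondeterministic finite
automaton, which stands for the set of subwords of the words it
accepts. A \emph{block} of a word is a maximal nonempty factor that
uses only one letter.

A \emph{machine} $\cS$ consists of a finite set $Q$ of control states,
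an initial state, a finite set $C$ of channels, a finite nonempty
alphabet $\Sigma_c$ for each $c\in C$, and finitely many transitions
$(q,l,q')$. A \emph{configuration} $(q,U)$ comprises a control state
and a word $U(c)\in\Sigma_c^*$ for each channel. A transition
$(q,l,q')$ changes the control state from $q$ to $q'$ and acts on at
most one channel, according to its label $l$:
\begin{itemize}
\item[(1)] $c!a$ appends the letter $a$ to $U(c)$.
\item[(2)] $c?a$ can be executed in two ways. A \emph{genuine} read
requires $U(c)$ to begin with $a$, and removes that letter. A
\emph{spurious} read is always possible, and leaves $U(c)$ unchanged.
\item[(3)] $c\in D$, where $D$ is a test over $\Sigma_c$, requires
$U(c)\in D$ and leaves $U(c)$ unchanged.
\item[(4)] $\mathsf{skip}$ has no condition and no effect on the
channels.
\end{itemize}
Rule (2) is the lazy semantics of insertion errors
of~\cite{BMOSW08}. The machines of that paper have a common alphabet
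$\Sigma$ and no $\mathsf{skip}$. An \emph{ICMET} uses only the
emptiness test $\{\varepsilon\}$, and an \emph{ICMOT} may also use the
occurrence tests $(\Sigma\setminus\{a\})^*$.

A \emph{run} is a finite or infinite sequence of consecutive steps,
starting from any configuration, and its length is its number of
steps. The \emph{initial configuration} has the initial state and
empty channels. The machine \emph{terminates} if there is no infinite
run from the initial configuration. The \emph{size} $n\geq2$ of $\cS$
is the length of its description. It bounds the numbers of control
states, channels, letters, and transitions, and also the total number
of states of the automata for the tests.

The label $\mathsf{skip}$ is only a convenience, and can be eliminated
in polynomial time without affecting termination. Add $(q,l,q'')$
whenever a path of skips leads from $q$ to the source of a non-skip
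transition $(q',l,q'')$, put a writing self-loop on every state that
has an infinite path of skips, and delete the skips.

A \emph{signature} fixes a finite nonempty set $C$ of channels and,
for each $c\in C$, an alphabet $\Sigma_c$ and a finite set $T_c$ of
proper tests. A machine over the signature may use only these. The
\emph{weight} of a channel is
\[
\wt(c)=\begin{cases}
0 & \text{if $T_c=\emptyset$ or $|\Sigma_c|=1$,}\\
2 & \text{if some $D\in T_c$ contains $\{a,a'\}^*$ for two distinct
letters $a,a'$,}\\
1 & \text{otherwise.}
\end{cases}
\]
For $B\subseteq C$ put $\wt(B)=\sum_{c\in B}\wt(c)$. The weight of the
signature is $\wt(C)$.

Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. The classes
$j$-EXPSPACE and $j$-NEXPTIME are defined by the bounds $\exp_j(P(n))$
with $P$ a polynomial, so that $0$-EXPSPACE is PSPACE and $0$-NEXPTIME
is NP. We put
\[
\cK_0=\text{NL},\qquad
\cK_{2j+1}=\text{co-$j$-NEXPTIME},\qquad
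\cK_{2j+2}=\text{$j$-EXPSPACE}\qquad(j\geq0).
\]
Hardness refers to polynomial-time many-one reductions, and to
logarithmic-space reductions in the case of NL. We use Savitch's
theorem, the closure of NL under complement, and the space hierarchy
theorem in their textbook forms~\cite{AB09}.

\section{Termination is $\cK_w$-Hard at Weight $w$}
\label{sec:lower}

In this section we construct reliable tapes and counters from faulty
channels, and run Turing machines on them. A counter modulo $N$ will
be used to maintain a tape of length $N$, which in turn holds a
counter modulo $2^N$. Each such step costs two units of weight.

\begin{theorem}
\label{thm:lower}
For every signature of weight $w$, termination of machines over that
signature is $\cK_w$-hard.
\end{theorem}

If $w=0$, take a directed graph with a distinguished initial vertex
and label each edge by a write. The resulting machine terminates iff
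no cycle is reachable, and this problem is NL-complete. For the rest
of the section let $w\geq1$.

We first show that any proper test can certify a whole series of
reads.

\begin{lemma}
\label{lem:seal}
For each channel $c$ of positive weight there are distinct letters
$0,1\in\Sigma_c$, a letter $a\in\Sigma_c$, a word $p\in\Sigma_c^*$,
and a test $D\in T_c$ such that $ap\notin D$ and $p\in D$. If
$\wt(c)=2$, they can be chosen so that moreover
$p\{0,1\}^*\subseteq D$.
\end{lemma}

\begin{proof}
If $\wt(c)=1$, take any two letters and any $D\in T_c$, and let $ap$
be a shortest word outside $D$. This word is nonempty because
$\varepsilon\in D$.

If $\wt(c)=2$, take $D\supseteq\{0,1\}^*$, and let $u$ be a shortest
word with $u\{0,1\}^*\not\subseteq D$. Such a word exists because $D$
is proper, and it is nonempty, say $u=au'$. Pick $z\in\{0,1\}^*$ with
$au'z\notin D$, and let $p=u'z$. By the minimality of $u$, we have
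$p\{0,1\}^*\subseteq u'\{0,1\}^*\subseteq D$.
\end{proof}

Fix such data $a_c,p_c,D_c$ for each channel of positive weight. For
the emptiness test and for occurrence tests one can take
$p_c=\varepsilon$.

\begin{lemma}
\label{lem:certify}
Suppose that a run starts with the word $x$ in channel $c$, writes
$y\,a_cp_c\,v$ to $c$, and performs exactly $|xy|+1$ reads on $c$. If
the final content of $c$ is in $D_c$, then all these reads are genuine
and the final content is $p_cv$.
\end{lemma}

\begin{proof}
The final content is $xy\,a_cp_c\,v$ without its first $g$ letters,
where $g$ is the number of genuine reads. If $g\leq|xy|$, it has
$a_cp_c$ as a subword and so is not in $D_c$.
\end{proof}

We describe machines as nondeterministic programs whose variables have
finite ranges and are kept in the control state. Writing or reading a
word means writing or reading its letters in turn. A data structure is
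\emph{implemented} by a representation of its values, in channels and
variables, together with a routine for each operation. When started on
the representation of a value (or on empty channels, in the case of
initialisation), the routine must satisfy three conditions:
\begin{itemize}
\item[(a)] all its runs are finite;
\item[(b)] every run that reaches an exit produces a correct outcome
of the operation;
\item[(c)] every correct outcome is produced by some run.
\end{itemize}
Runs are allowed to block before reaching an exit.

Two data structures are needed. A \emph{counter modulo $N$} is
initialised to zero. Its operation $\Tick$ adds one modulo $N$ and
reports whether the result is zero. Thus, if the counter is zero and
the loop body does not touch it, a loop
`\textbf{repeat} \ldots\ \textbf{until} $\Tick$' executes its body at
most $N$ times. If the loop is exited, the body has been executed
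exactly $N$ times and the counter is zero again.

A \emph{tape of length $N$} holds a word $u\in\Gamma^N$, for a fixed
finite alphabet $\Gamma$. It is initialised to a prescribed word of
length less than $N$, padded with a fixed letter. A \emph{transducer}
is a finite automaton $T$ over $\Gamma\times\Gamma$ with one initial
state. A \emph{sweep} by $T$ replaces $u$ by any $u'\in\Gamma^N$ such
that $T$ has an accepting path on $(u,u')$, and reports the last state
of that path. If there is no such $u'$, the sweep has no outcome.

Call a \emph{group} either one channel of weight $2$ or two channels
of weight $1$.

\begin{lemma}
\label{lem:tape}
From an implementation of a counter modulo $N$ and a group of channels
that it does not use, one obtains an implementation of a tape of
length $N$.
\end{lemma}

\begin{proof}
Let the group be $\{c,d\}$, where $c=d$ if it is a single channel.
Encode the letters of $\Gamma$ by distinct words over $\{0,1\}$ of a
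common length $\lambda\geq1$, and extend this map $\code$ to words. We
represent $u$ as follows: $c$ holds $p_c\,\code(u)$, the counter is
zero, and, if $d\neq c$, channel $d$ holds $p_d$. Initialisation sets
up the counter, writes $p_c$ and (if $d\neq c$) $p_d$, and then writes
the codes of the letters of $u$, with a $\Tick$ after each, until the
counter returns to zero. It performs no reads on $c$ or $d$.

\begin{figure}[t]
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\>\textbf{Procedure} $\Move(c,d,T)$\\
\>\> $c\,!\,a_cp_c$;\quad $c\,?\,p_c$;\quad
     $s:={}$the initial state of $T$\\
\>\> \textbf{repeat}\\
\>\>\> choose a transition of $T$ from $s$ to some $s'$, with label
       $(\gamma,\gamma')$\\
\>\>\> $c\,?\,\code(\gamma)$;\quad $d\,!\,\code(\gamma')$;\quad
       $s:=s'$\\
\>\> \textbf{until} $\Tick$\\
\>\> $c\,?\,a_c$;\quad $\mathbf{test}(c\in D_c)$\\
\>\> \textbf{if} $s$ is accepting \textbf{then return} $s$
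     \textbf{else} block
\end{tabbing}
\caption{Moving the tape from $c$ to $d$ through the transducer $T$.
The word $a_cp_c$ is written behind the old tape, and the final test
fails unless its first letter has been removed. The counter allows
just enough reads to achieve this, so none of them can be spurious.
When $c$ has weight $2$ we may take $d=c$, because the new tape does
not interfere with the test.}
\label{fig:move}
\end{figure}

Consider the procedure in Figure~\ref{fig:move}, started on the
representation of $u$. Its runs are finite, since the counter does not
depend on $c$ or $d$. A run that reaches the test has performed
$|p_c|+\lambda N+1$ reads on $c$. It has written $a_cp_cv$ to $c$,
where $v=\code(u')$ if $d=c$ and $v=\varepsilon$ otherwise, and where
$u'$ is the word formed by the chosen letters $\gamma'$. If the test
succeeds, Lemma~\ref{lem:certify} with $x=p_c\,\code(u)$ and
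$y=\varepsilon$ shows that all these reads were genuine. The chosen
letters $\gamma$ therefore spell $u$. Channel $d$ now holds
$p_d\,\code(u')$, and $c$ holds $p_c$ if $c\neq d$. Conversely, any
accepting path of $T$ on a pair $(u,u')$ can be followed with genuine
reads only, and then the test succeeds because $p_cv\in D_c$.

Hence a sweep is implemented by $\Move(c,c,T)$ if $c=d$. If
$c\neq d$, it is implemented by $\Move(c,d,T)$ followed by
$\Move(d,c,\mathrm{Id})$, where $\mathrm{Id}$ is the identity
transducer.
\end{proof}

\begin{lemma}
\label{lem:counters}
Fix $j\geq0$ disjoint groups. Given $m\geq2$, one can construct in
time polynomial in $m$ an implementation of two independent counters
modulo $\exp_j(m)$ that uses only these groups.
\end{lemma}

\begin{proof}
For $j=0$, use two variables with range $\{0,\ldots,m-1\}$. Given
counters modulo $N$ and a further group, apply Lemma~\ref{lem:tape} to
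the first counter, with $\Gamma=\{0,1\}^2$. The two tracks of the tape
hold two numbers modulo $2^N$, least significant bit first. A $\Tick$
on either number is a sweep by a two-state transducer that remembers
the carry, and the final carry is $1$ iff the result is zero. Each new
routine contains a constant number of copies of the previous ones. As
$j$ is fixed, the size remains polynomial in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The channels of positive weight can be split into
$j=\lfloor w/2\rfloor$ groups, with one channel of weight $1$ left
over if $w$ is odd. We write a configuration of a one-tape Turing
machine $\cM$ as a word in which the scanned cell is decorated with
the state. There is a transducer $T$, depending only on $\cM$, that
relates a configuration of a given length precisely to its successors
of that length. Below, $x$ is the input of $\cM$, and $m>|x|+1$ is a
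suitable polynomial in $|x|$.

Suppose that $w=2j$, and let $X$ belong to $(j{-}1)$-EXPSPACE. Take a
deterministic $\cM$ that uses at most $N=\exp_{j-1}(m)$ cells, and
that halts if $x\in X$ and runs forever otherwise. With $j-1$ groups
we implement a counter modulo $N$, and with the last group a tape of
length $N$. The machine $\cS$ initialises the tape to the initial
configuration of $\cM$, and then repeats sweeps by $T$ forever. By
(a), an infinite run of $\cS$ completes infinitely many sweeps. By (b)
and (c), such a run exists iff $\cM$ runs forever. So $\cS$ terminates
iff $x\in X$.

Suppose now that $w=2j+1$, and let $X$ belong to $j$-NEXPTIME. Take a
nondeterministic $\cM$ for $X$ whose computations all halt in fewer
than $N=\exp_j(m)$ steps, and then make each accepting configuration
its own successor. Thus $x\in X$ iff $\cM$ has a computation of $N$
steps, and $N$ cells suffice. The $j$ groups provide two counters
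modulo $N$. Let $c$ be the remaining channel. After initialising the
counters, $\cS$ proceeds as follows.
\begin{enumerate}
\item Write $\code(u_0)$ to $c$, where $u_0\in\Gamma^N$ is the initial
configuration of $\cM$.
\item Do the following $N$ times, as measured by the second counter.
Set $s$ to the initial state of $T$, execute the \textbf{repeat} loop
of Figure~\ref{fig:move} with $d=c$ and with the first counter, and
block unless $s$ is then accepting.
\item Write $a_cp_c$ to $c$. Read from $c$ the codes of $N$ guessed
letters, and then $a_c$. Test $c\in D_c$.
\item Loop forever.
\end{enumerate}
Stages 1--3 have only finite runs. Consider a run that completes them.
Let $u_1,\ldots,u_N$ be the words of $\Gamma^N$ written in stage 2,
and let $u'_0,\ldots,u'_N$ be those read in stages 2 and 3. Then $T$
accepts each pair $(u'_{i-1},u_i)$. There have been
$\lambda N(N+1)+1$ reads on $c$, and $c$ was initially empty. So
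Lemma~\ref{lem:certify}, with $y=\code(u_0\cdots u_N)$ and
$v=\varepsilon$, shows that they were all genuine. Hence $u'_i=u_i$
for every $i$, and $u_0,\ldots,u_N$ is a computation of $\cM$.
Conversely, any such computation can be followed with genuine reads,
leaving $p_c\in D_c$ in the channel. So $\cS$ terminates iff
$x\notin X$.

In both cases $\cS$ is computable from $x$ in polynomial time.
\end{proof}

\section{Termination is in $\cK_w$ at Weight $w$}
\label{sec:upper}

The matching upper bound holds even when alphabets and tests are part
of the input. Say that a machine has \emph{type} $(k,b,w)$ if it has
at most $k$ channels, and these can be given weights
$\wt(c)\in\{0,1,2\}$, of sum at most $w$, in such a way that:
\begin{itemize}
\item a channel of weight $0$ is never tested or has a one-letter
alphabet;
\item on a channel of weight $1$, every word of every test has at most
$b$ blocks.
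\end{itemize}
Nothing is required of channels of weight $2$.

\begin{theorem}
\label{thm:upper}
Fix $k$, $b$, and $w$. Termination of machines of type $(k,b,w)$ is in
$\cK_w$. Moreover, there is a polynomial $P$ such that, in a
terminating machine of this type and of size $n$, every run from the
initial configuration has length at most
$\exp_{\lfloor w/2\rfloor}(P(n))$.
\end{theorem}

Let $\cS$ be such a machine. We shall identify segments of runs that
can be repeated forever, and then bound both the channel contents and
the length of the runs that contain no such segment.

Let $\pi$ be a finite run, $c$ a channel, and $A$ the set of letters
written to $c$ during $\pi$. We call $\pi$ \emph{quiet on $c$} if,
whenever it executes a test $c\in D$ while $c$ holds the word $x$, we
have $xA^*\subseteq D$. A run that does not test $c$ is quiet on $c$,
and so is any segment of a run that is quiet on $c$.

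A \emph{loop} is a nonempty run from $(q,U)$ to $(q,U')$ such that,
for each channel $c$, either $U(c)=U'(c)$ or the run is quiet on $c$.
A run is \emph{loop-free} if none of its segments is a loop. The
following extends the pumping lemma of~\cite{BMOSW08}.

\begin{lemma}
\label{lem:pump}
If a loop starts from a configuration, then so does an infinite run.
\end{lemma}

\begin{proof}
Execute the loop, and then repeat its sequence of transitions forever.
We may decide separately for each channel $c$ which reads are genuine.
If $U(c)=U'(c)$, make the same decisions in every round. Otherwise,
make all reads on $c$ spurious from the second round on. Consider a
test $c\in D$ of the loop, and let $x$ be the content of $c$ at this
test in the first round. From then on, $c$ only loses letters at its
head and gains letters of $A$ at its tail. Its content is therefore
always a suffix of a word of $xA^*\subseteq D$, and the test succeeds
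in every round.
\end{proof}

For $B\subseteq C$, a \emph{$B$-run} is a finite loop-free run, from
any configuration, that is quiet on every channel outside $B$. Let
$L(B)$ be the supremum of the lengths of $B$-runs. Segments of
$B$-runs are $B$-runs, and the $C$-runs are just the finite loop-free
runs. The \emph{$B$-view} of a configuration consists of its control
state and the contents of the channels in $B$. By the definition of a
loop,
\begin{equation}
\label{eq:views}
\text{the configurations along a $B$-run have pairwise distinct
$B$-views.}
\end{equation}

The next lemma bounds a channel at every moment after an initial
delay. Its proof uses a stabilisation argument of a kind familiar from
the theory of piecewise testable languages~\cite{Sim75}.

\begin{lemma}
\label{lem:age}
Let $c\in B$, suppose that $L(B\setminus\{c\})$ is finite, and put
\[ M_c=(n^2+1)\bigl(L(B\setminus\{c\})+1\bigr). \]
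After $t\geq M_c$ steps of a $B$-run, channel $c$ holds fewer than
$M_c$ letters. If $c$ is empty at the start of the run, this is true
for all $t\geq0$.
\end{lemma}

\begin{proof}
Take the disjoint union of the automata for the tests on $c$. It has
at most $n$ states. For $y\in\Sigma_c^*$, let $\rel(y)$ be the set of
pairs of states $(s,s')$ such that $y$ is a subword of the label of
some path from $s$ to $s'$. Composing relations from left to right, we
have
\[ \rel(yy')=\rel(y)\circ\rel(y')\qquad\text{and}\qquad
   \rel(yy')\subseteq\rel(y). \]
Whether $y$ passes a given test on $c$ depends only on $\rel(y)$.

Call a segment of the run \emph{stalled} if no letter written to $c$
during the segment is removed during the segment. We claim that a
stalled segment has length less than $M_c$. After $i$ of its steps,
$c$ holds $z_iy_i$, where $z_i$ is a suffix of the content at the
start of the segment and $y_i$ is everything written to $c$ since. The
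relations $\rel(y_i)$ form a descending chain, so at most $n^2$ steps
change them. Deleting these steps leaves at most $n^2+1$ pieces.

Consider one piece. Let $\rho$ be the constant value of $\rel(y_i)$ on
it, and $A$ the set of letters that it writes to $c$. Then
$\rho\circ\rel(a)=\rho$ for each $a\in A$. Hence, at any moment $i$ of
the piece and for any $v\in A^*$,
\[ \rel(z_iy_iv)=\rel(z_i)\circ\rho\circ\rel(v)
   =\rel(z_i)\circ\rho=\rel(z_iy_i). \]
Thus the piece is quiet on $c$, and so it is a
$(B\setminus\{c\})$-run. The segment has length at most
$n^2+(n^2+1)L(B\setminus\{c\})<M_c$, as claimed.

If $t\geq M_c$, the last $M_c$ of the first $t$ steps therefore write
some letter to $c$ and also remove it. By the fifo discipline they
remove all older letters too. What remains was written during these
steps, and has length less than $M_c$. If $c$ starts empty and
$t<M_c$, then it holds at most $t$ letters.
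\end{proof}

Say that a quantity has \emph{order $j$} if it is at most
$\exp_j(P(n))$ for a polynomial $P$ that depends only on $k$ and $b$.
A quantity of order $j$ also has order $j+1$. A sum or product of
boundedly many quantities of order $j$ has order $j$. If $X$ has order
$j$, then $(n+1)^X$, which bounds the number of words of length less
than $X$ over a channel alphabet, has order $j+1$.

\begin{lemma}
\label{lem:length}
For every $B\subseteq C$, the number $L(B)$ has order
$\lfloor\wt(B)/2\rfloor$.
\end{lemma}

\begin{proof}
We argue by induction on $|B|\leq k$. By~\eqref{eq:views},
$L(\emptyset)<n$. Let $B\neq\emptyset$ and
$j=\lfloor\wt(B)/2\rfloor$. If some $c\in B$ is never tested, then
$L(B)=L(B\setminus\{c\})$ and we are done. So assume that all channels
of weight $0$ in $B$ have one-letter alphabets. By the induction
hypothesis, $M=\max_{c\in B}M_c$ has order $j$. Take a $B$-run of
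length $N$. Number its steps $1,\ldots,N$, and let \emph{time $t$}
refer to the configuration after step $t$.

Call $c\in B$ \emph{critical} if $\wt(c)=1$ and $\wt(B)$ is odd. For a
non-critical $c$, the number of contents that can occur at times
$t\geq M$ has order $j$. Indeed, these contents are shorter than $M_c$
by Lemma~\ref{lem:age}. If $\wt(c)=0$, there are only $M_c$ such
words. Otherwise $j\geq1$ and
$\lfloor\wt(B\setminus\{c\})/2\rfloor=j-1$, so $M_c$ has order $j-1$
and $(n+1)^{M_c}$ has order $j$.

If no channel is critical, the number of $B$-views at times $t\geq M$
therefore has order $j$, and by~\eqref{eq:views} so does $N$.

Suppose now that there are critical channels, so that $\wt(B)=2j+1$.
Counting all their contents would cost an extra exponential, so we
count them only at selected times. If there is just one critical
channel, let $\ell=1$. Otherwise let
\[ \ell=2+\max\{L(B\setminus\{c,d\}) :
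   \text{$c$ and $d$ are distinct critical channels}\}, \]
which has order $j-1$, since $\wt(B\setminus\{c,d\})=2j-1$. In either
case $(n+1)^\ell$ has order $j$. A time $t\geq M$ is a
\emph{checkpoint} if every critical channel is tested by one of the
steps numbered $t-\ell+1$ to $t$.

\smallskip\noindent\emph{There are few checkpoints.}
When a critical channel is tested, its content has at most $b$ blocks.
Its content at a checkpoint is therefore of the form $xv$, where $x$
has at most $b$ blocks and $|v|<\ell$. Also $|x|<M$, by
Lemma~\ref{lem:age}. There are at most $(nM)^b(n+1)^\ell$ such words,
and this number has order $j$. The non-critical channels have already
been counted. Hence the number of $B$-views at checkpoints has order
$j$, and by~\eqref{eq:views} so does the number $X$ of checkpoints.

\smallskip\noindent\emph{Checkpoints are frequent.}
Let $s\geq M$ and $s+M\leq N$. We claim that there is a checkpoint $t$
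with $s<t\leq s+M$. Each critical channel $c$ is tested by one of the
steps $s+1,\ldots,s+M$, since otherwise these steps would form a
$(B\setminus\{c\})$-run of length $M>L(B\setminus\{c\})$. Let $t$ be
least such that the steps $s+1,\ldots,t$ test every critical channel.
Then step $t$ tests a critical channel $c$ that is not tested by the
steps $s+1,\ldots,t-1$.

If $c$ is the only critical channel, or if $t-s\leq\ell$, then $t$ is
a checkpoint. Otherwise, consider the $\ell-1$ steps
$t-\ell+1,\ldots,t-1$. They do not test $c$. If they also failed to
test another critical channel $d$, they would form a
$(B\setminus\{c,d\})$-run, contradicting
$\ell-1>L(B\setminus\{c,d\})$. So $t$ is again a checkpoint.

\smallskip
Applying the claim with $s=M,2M,\ldots$ gives $N<(X+2)M$, which has
order $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $j=\lfloor w/2\rfloor$. By Lemma~\ref{lem:length},
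$L(C)\leq\Lambda=\exp_j(P(n))$ for a fixed polynomial $P$. A run of
length $\Lambda+1$ contains a loop. By Lemma~\ref{lem:pump}, $\cS$
fails to terminate iff it has such a run from the initial
configuration. This proves the bound on the length of runs.

If $w$ is odd, we guess a run of length $\Lambda+1$ and check it in
time polynomial in $\Lambda$ and $n$. Non-termination is thus in
$j$-NEXPTIME.

Suppose that $w=2j$. Call a channel \emph{explicit} if it is tested
and has at least two letters. An explicit channel $c$ has positive
weight, so that $j\geq1$ and $\wt(C\setminus\{c\})\leq2j-1$. By
Lemmas~\ref{lem:age} and~\ref{lem:length}, along any loop-free run
from the initial configuration it holds fewer than
$\Lambda'=\exp_{j-1}(P'(n))$ letters, for a fixed polynomial $P'$.

We guess a run from the initial configuration one step at a time. We
store the control state, the contents of the explicit channels, and,
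in binary, the lengths of the tested one-letter channels and the
number of steps. Untested channels need not be stored. A test is
verified by guessing a path in its automaton. We accept as soon as the
number of steps exceeds $\Lambda$ or an explicit channel reaches
length $\Lambda'$. In either event the run contains a loop, so $\cS$
does not terminate. Conversely, following an infinite run leads to
acceptance.

For $j\geq1$ this procedure uses space of order $j-1$, and Savitch's
theorem puts termination in $(j{-}1)$-EXPSPACE. For $j=0$ there are no
explicit channels and the space is logarithmic, so termination is in
$\text{coNL}=\text{NL}$.
\end{proof}

Putting the two theorems together yields the classification.

\begin{corollary}
\label{cor:class}
For every signature of weight $w$, termination of machines over that
signature is $\cK_w$-complete.
\end{corollary}

\begin{proof}
It suffices to show that these machines have type $(|C|,b,w)$ for some
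$b$. Let $D$ be one of the finitely many tests on a channel $c$ of
weight $1$, and let $a\neq a'$ be letters. Every word over $\{a,a'\}$
is a subword of a power of $aa'$, so some $(aa')^r$ lies outside $D$.
Choose one $r$ that works for all pairs. A word of $D$ then has fewer
than $r$ occurrences of each factor $aa'$, and hence at most
$r|\Sigma_c|^2$ blocks.
\end{proof}

\begin{corollary}
\label{cor:main}
Fix the number $k\geq1$ of channels.
\begin{enumerate}
\item Termination of ICMOTs is $(k{-}1)$-EXPSPACE-complete. Hardness
holds for any fixed alphabet of at least three letters. Membership
holds for arbitrary alphabets and tests given in the input.
\item Termination of ICMETs is $(j{-}1)$-EXPSPACE-complete if $k=2j$,
and co-$j$-NEXPTIME-complete if $k=2j+1$. Hardness holds for any fixed
alphabet of at least two letters. Membership holds for arbitrary
alphabets given in the input.
\item Over a two-letter alphabet, ICMOTs have the complexity stated in
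item~2. Over a one-letter alphabet, both problems are NL-complete.
\end{enumerate}
\end{corollary}

\begin{proof}
A channel with occurrence tests has weight $2$, $1$, or $0$ according
as it has at least three letters, two letters, or one. A channel with
only the emptiness test has weight $1$ if it has at least two letters,
and weight $0$ otherwise. Corollary~\ref{cor:class} gives all the
claims about fixed alphabets. For the rest, every machine with $k$
channels has type $(k,1,2k)$, and every ICMET with $k$ channels has
type $(k,1,k)$.
\end{proof}

Finally, consider invariance under the lazy semantics. A set $I$ of
configurations that is closed under message loss can be given, by
Higman's lemma, as a finite list of \emph{forbidden} configurations: a
configuration $(q,U)$ is outside $I$ iff the list contains some
$(q,V)$ such that $V(c)$ is a subword of $U(c)$ for every $c$.

\begin{corollary}
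\label{cor:inv}
Fix $k\geq1$. Given a machine with $k$ channels and a set $I$
presented in this way, it is $(k{-}1)$-EXPSPACE-complete to decide
whether some infinite run from the initial configuration stays in $I$.
\end{corollary}

\begin{proof}
For a nonempty word $v$, the words that do not have $v$ as a subword
form a test with a $|v|$-state automaton. Modify the machine so that
on each arrival in a state $q$, including at the start, it goes
through the forbidden configurations $(q,V)$. For each of them it
chooses a channel $c$ with $V(c)\neq\varepsilon$ and tests that $V(c)$
is not a subword of its content. The new machine has $k$ channels and
polynomial size, and it has an infinite run iff the old one has an
infinite run in $I$. Both bounds now follow from
Corollary~\ref{cor:main}, the lower one by taking the empty list.
\end{proof}

\section{Longest Runs are Towers of Linear Height}
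\label{sec:linear}

We now let the number of channels grow. Copying routines, as in
Lemma~\ref{lem:counters}, would make the machine exponentially large
in the height of the tower. One more channel per level avoids this.

\begin{theorem}
Among terminating ICMOTs with at most $n$ transitions, the longest run
from the initial configuration has length $\tower{\Theta(n)}$. The
same holds for ICMETs. Moreover, there is an $\epsilon>0$ such that
termination of ICMETs with $n$ transitions cannot be decided in space
$\tower{\lfloor\epsilon n\rfloor}$.
\end{theorem}

\begin{proof}
After discarding unused states, letters, and channels, the machine has
$k\leq n$ channels and size $n'$ polynomial in $n$. Let $L_i$ be the
maximum of $L(B)$ over $|B|\leq i$. Lemma~\ref{lem:age}
and~\eqref{eq:views} give $L_0<n'$ and
\[ L_{i+1}\leq M+n'(n'+1)^{kM},\qquad\text{where }
   M=(n'^2+1)(L_i+1). \]
Hence $L_{i+1}\leq\exp_2(Y)$ whenever $Y$ is at least $L_i$, $n'$, and
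a suitable absolute constant. So $L_k\leq\exp_{2k}(n'+O(1))$, which is
$\tower{O(n)}$. This bounds the runs of a terminating machine, by
Lemma~\ref{lem:pump}.

For the lower bound, carry out the construction of
Lemma~\ref{lem:counters} with $m=2$ and $h$ groups, each consisting of
two channels with emptiness tests. This time keep a single copy of the
routine $\Tick_i$ of each level $i$, and give it a further channel
$r_i$. A \emph{call site} is a control location at which $\Tick_i$ is
invoked, together with the values of the caller's local variables.
There are constantly many for each level. A call writes one letter,
naming the site, to $r_i$ and jumps to $\Tick_i$. On exit the routine
guesses a site, reads its name from $r_i$, tests $r_i$ for emptiness,
and resumes at that site with its report.

There is no recursion, so $r_i$ is empty at each call and holds
exactly one letter at the exit. The test thus succeeds iff the read
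was genuine, in which case the site is the right one. Conditions
(a)--(c) are preserved. Replace each $\mathsf{skip}$ by an emptiness
test on a channel that is never written. We obtain an ICMET
implementation of a counter modulo $\exp_h(2)$ with $O(h)$
transitions. The machine that ticks this counter until it returns to
zero, and then stops, terminates and has a run of length at least
$\tower{h}$.

Lastly, take a language $X$ that is decidable in space $\tower{|x|}$
but not in space $\tower{\lfloor|x|/2\rfloor}$. Apply the reduction
for even weight in the proof of Theorem~\ref{thm:lower}, using the
above counter with $h=|x|+1$. Writing the input adds $O(|x|)$ call
sites, each of constant cost. This reduces $X$ in polynomial time to
termination of ICMETs with $O(|x|)$ transitions, and the last claim
follows.
\end{proof}

\section{Conclusion}

For every fixed choice of channels, alphabets, and subword-closed
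tests, termination under insertion errors is complete for one of the
classes
\[ \text{NL},\ \text{coNP},\ \text{PSPACE},\ \text{coNEXPTIME},\
   \text{EXPSPACE},\ \text{co-2-NEXPTIME},\ \text{2-EXPSPACE},\
   \ldots \]
and its position in this list is the total weight of the channels. The
$(k{+}1)$-EXPSPACE bound of~\cite{BMOSW08} is thereby lowered by two
exponentials for ICMOTs, and to about half its height for ICMETs. Both
new bounds are optimal.

The classification also says when channels can be traded for tests. As
far as termination is concerned, $k$ channels with occurrence tests
and $2k$ channels with emptiness tests are interreducible in
polynomial time, and richer subword-closed tests add nothing. On the
other hand, by the space hierarchy theorem, no polynomial-time
translation that preserves termination can take ICMOTs with $k+1$
channels to ICMOTs with $k$ channels.

Some restriction on tests is necessary. In the lazy semantics, tests
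for even and odd length would let the controller check every read, and
so recover the Turing power of reliable channels. It would be
interesting to know which tests that are not subword-closed still lead
to an elementary termination problem for each fixed number of
channels.

\end{document}
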